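\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}

\title{Spin representations and presentations of rings of matrix invariants}
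\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_{d,r}$ be the ring of invariants of $r$ matrices of size $d\times d$ in characteristic zero. Kuzmin proved that generators of degree $d(d+1)/2$ are needed, and conjectured that this degree suffices. We explain his number by the projective representations of the symmetric groups. A spin representation labeled by a strict partition $\mu$ gives a family of tangent vectors at the vertex of $\mathrm{Spec}\, C_{d,r}$ if and only if $\mu_1\leq d$, and $d(d+1)/2$ is the largest size of such a partition. It follows that for every $n\leq d(d+1)/2$ a minimal generating set has at least $(e^2/16-o(1))^n\,n!$ elements which are multilinear in $n$ given matrices. This determines their number up to an exponential factor. We then show that, for $r$ large, a minimal presentation has relations in every degree from $2d+1$ to $d(d+1)$, and we bound their number from below. We also show that Kuzmin's conjecture holds for $d$ if there are no minimal relations of higher degree. The conjecture itself is not proved here.
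\end{abstract}
\maketitle

\section{Introduction}
Procesi \cite{Procesi} and Razmyslov \cite{Razmyslov} determined the ring $C_{d,r}$ of polynomial invariants of $r$ matrices of size $d\times d$ under simultaneous conjugation, over a field of characteristic zero. The traces of words generate it, and its relations are the consequences of the Cayley-Hamilton identity. Meir \cite{Meir} realized these rings, for all $d$ at once, as the quotients $K[X]/I_d$ of a single polynomial Hopf algebra. He also drew attention to the difficulty of extracting a finite presentation from this infinite one. Minimal generators and relations have been computed only for small $d$; see \cite{AP}, \cite{Drensky2}, \cite{BD}, \cite{Hoge} and the survey \cite{Drensky}.

For general $d$ the best studied quantity is the largest degree $\beta(d)$ of a minimal generator, for $r$ large. It is also the nilpotency index of the free non-unital algebra satisfying $x^d=0$ (see \cite{Procesi} and \cite{Formanek}). Write $N_d=d(d+1)/2$. Kuzmin \cite{Kuzmin} and Razmyslov \cite{Razmyslov} proved, respectively, the two inequalities
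$$N_d\leq \beta(d)\leq d^2,$$
and Goel \cite{Goel} recently lowered the second to $d^2-2$ for $d\geq 3$. Kuzmin conjectured that $\beta(d)=N_d$. This is known for $d\leq 4$, the last case being due to Vaughan-Lee \cite{VL}. Kuzmin's lower bound comes from one word, in which all but $d-1$ of the letters are equal. Its linearizations account for at most $n^d$ multilinear generators of degree $n=N_d$. The estimates of Romano \cite{Romano} concern the other end of the range, where $n-d$ is fixed.

This paper has two aims. The first is to show where the number $N_d$ comes from, and to count the generators in all degrees up to it. Their number turns out to be factorial, all the way up to the degree in which the conjecture says that they stop. The second aim is to obtain lower bounds of the same strength for the relations, for every $d$.

We now fix notation. Let $K$ be an algebraically closed field of characteristic zero. For $r\geq n$, take a minimal multihomogeneous presentation of $C_{d,r}$. Let $\gamma_d(n)$ and $\rho_d(n)$ be the numbers of its generators and of its relations which have degree one in each of the first $n$ matrices, and degree zero in the others. These numbers depend neither on $r$ nor on the presentation. The number $\gamma_d(n)$ is the dimension of a space $T_d(n)$ of functions on $S_n$: those which vanish outside the $n$-cycles and annihilate $I_d$. This is a graded piece of the tangent space at the vertex.

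Let $\wt S_n$ be the double cover of $S_n$ inside the Clifford algebra. Its irreducible spin representations are labeled by the strict partitions $\mu$ of $n$. We write $\M_\mu$ for the span of the matrix coefficients of the representations with label $\mu$, and $g_\mu$ for the number of standard shifted tableaux of shape $\mu$. The Clifford algebra also provides a function $\theta$ on $\wt S_n$ which is $\pm 1$ over the $n$-cycles and $0$ elsewhere (see Definition \ref{def:theta}). For $h\in \M_\mu$ the product $\theta h$ descends to $S_n$. In Section \ref{sec:proof} we will prove the following:

\begin{theorem}\label{thm:spin}
Let $\mu$ be a strict partition of $n$. Then $\theta\cdot\M_\mu\subseteq T_d(n)$ if and only if $\mu_1\leq d$. Moreover,
$$\gamma_d(n)\geq \frac1n\sum_{\mu}2^{\,n-\ell(\mu)}g_\mu^2,$$
where the sum is over the strict partitions of $n$ with $\mu_1\leq d$, and $\ell(\mu)$ is the number of parts.
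\end{theorem}

The largest strict partition with parts at most $d$ is the staircase $\delta_d=(d,d-1,\ldots,1)$, and its size is $N_d$. So the theorem contains Kuzmin's lower bound, and the construction stops exactly at the conjectured value. In Section \ref{sec:count} we will deduce the following count:

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ such that for all $2\leq n\leq N_d$
\begin{equation}\label{eq:count}
\gamma_d(n)\geq \Big(\frac{e^2}{16}\Big)^n\, n!\,\exp\big(-C\sqrt n\log n\big).
\end{equation}
Fix now $0<\alpha\leq 1/2$, put $n=\lfloor\alpha d^2\rfloor$ and let $d\to\infty$.
\begin{enumerate}
\item If $\alpha<1/4$ then $\gamma_d(n)\sim (n-1)!$.
\item If $\alpha>1/4$ then there is $c=c(\alpha)<1$ such that $0.46^{\,n}\,n!\leq\gamma_d(n)\leq c^n\,n!$ for all large $d$.
\end{enumerate}
\end{theorem}

Part (1) and the upper bound in part (2) are plain dimension counts. The new point is the lower bound for $d^2/4<n\leq N_d$. In this range the ideal $I_d$ fills almost all of the group algebra, and counting dimensions gives no lower bound. The number $\gamma_d(n)$ is also the dimension of the multilinear part of degree $n-1$ of the free algebra satisfying $x^d=0$ (see \cite{Formanek} and Section 2 of \cite{Goel}). The theorem therefore determines the codimensions of this identity up to an exponential factor, in every degree in which Kuzmin's conjecture allows them to be non-zero.

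Section \ref{sec:relations} deals with the relations. We will show there:

\begin{theorem}\label{thm:relations}
Let $d\geq 2$. There is an absolute constant $C'$ such that for every $n$ with $2d+1\leq n\leq d(d+1)$
$$\rho_d(n)\geq \Big(\frac{e^2}{32}\Big)^n\,n!\;d^{-C'd}>0.$$
In addition, $\rho_d(\beta(d)+N_d)>0$. In particular, if the relations of $C_{d,r}$ are generated in degree at most $d(d+1)$ for every $r$, then Kuzmin's conjecture holds for $d$.
\end{theorem}

All of these are results about how large a presentation must be. We do not prove the inequality $\beta(d)\leq N_d$, and we do not improve the known upper bounds on $\beta(d)$. Section \ref{sec:case} compares the theorems with the computations in small dimensions and states what remains open.

The proofs combine two old ideas. The first is Razmyslov's observation that the sign character is constant on the $n$-cycles; see \cite{Formanek} and \cite{Goel} for its use. The second is that a matrix coefficient of the basic spin representation can be supported on the $n$-cycles. This goes back to Schur \cite{Schur}, and it is basic in the study of elliptic characters by Ciubotaru and Trapa \cite{CT}. A related factorization of the Hamiltonicity matrix in characteristic two appears in \cite{CKN}. I am not aware of an earlier use of spin representations to construct indecomposable matrix invariants.

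\section{Preliminaries}\label{sec:prelim}
The spaces which define $\gamma_d(n)$ and $\rho_d(n)$ are defined over $\mathbb Q$. We may therefore assume that $K=\mathbb C$.

\subsection{Generators and relations}
We use the universal ring $K[X]$ of \cite{Meir} for the structure consisting of $r$ endomorphisms $x_1,\ldots,x_r$. It is the $\mathbb N^r$-graded polynomial ring on the symbols $\Tr(w)$, where $w$ runs over the non-empty cyclic words in the $x_i$. We have $C_{d,r}=K[X]/I_d$. Write $\m$ for the ideal spanned by the homogeneous elements of positive degree.

\begin{lemma}\label{lem:presentation}
In each multidegree, the numbers of generators and of relations in a minimal multihomogeneous presentation of $C_{d,r}$ are the dimensions of
$$\m/(\m^2+I_d)\qquad\text{and}\qquad (I_d\cap\m^2)/\m I_d.$$
\end{lemma}
\begin{proof}
The first statement is the graded Nakayama lemma. For the second, lift a minimal generating set to homogeneous elements $z_j\in\m$. Choose homogeneous elements $y_i\in I_d$ whose classes form a basis for the image of $I_d$ in $\m/\m^2$. The classes of the $y_i$ and the $z_j$ form a basis of $\m/\m^2$, so $K[X]$ is the polynomial ring $K[y,z]$. The ideal of relations among the $z_j$ is $J=I_d\cap K[z]$, and it lies in $\m^2$. As vector spaces,
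$$I_d=(y)\oplus J\qquad\text{and}\qquad \m I_d=\m\cdot(y)\oplus (z)J,$$
where $(z)$ is taken in $K[z]$. The kernel of $I_d/\m I_d\to\m/\m^2$ is thus $J/(z)J$.
\end{proof}

\subsection{The multilinear part}
For $A\subseteq\{1,\ldots,r\}$, the part of $K[X]$ which is multilinear in the $x_i$ with $i\in A$ is the group algebra $KS_A$. A permutation corresponds to the product of the traces along its cycles. The product $KS_A\ot KS_B\to KS_{A\sqcup B}$ is the natural inclusion. In particular, $\m^2\cap KS_n$ is spanned by the permutations which are not $n$-cycles.

Write $KS_n=\bigoplus_{\la\vdash n}B_\la$, where $B_\la$ is the block of the Specht module $\Sp_\la$. We write $\la'$ for the transposed partition. By Schur-Weyl duality (see \cite{Procesi}, and Section 2 of \cite{Meir}),
\begin{equation}\label{eq:ideal}
I_d\cap KS_n=\bigoplus_{\ell(\la)>d}B_\la .
\end{equation}

We extend every function $f:S_n\to K$ linearly to $KS_n$. Its \emph{spectrum} is
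$$\spec(f)=\{\la\vdash n\mid f(B_\la)\neq0\}.$$
The Specht modules are self dual, so the blocks are mutually orthogonal for the bilinear form in which the permutations are orthonormal. Hence $\la\in\spec(f)$ if and only if $\sum_\sigma f(\sigma)\sigma$ acts non-trivially on $\Sp_\la$. If $f$ is a matrix coefficient of a representation $V$, then every member of $\spec(f)$ labels a constituent of $V$.

\begin{definition}
We write $T_d(n)$ for the space of functions $f$ on $S_n$ which vanish outside the $n$-cycles and satisfy $\ell(\la)\leq d$ for all $\la\in\spec(f)$.
\end{definition}
By Lemma \ref{lem:presentation} and Equation \eqref{eq:ideal} we have $\dim T_d(n)=\gamma_d(n)$. The next lemma is the observation of Razmyslov which was mentioned in the introduction.

\begin{lemma}\label{lem:twist}
Assume that $f$ vanishes outside the $n$-cycles. Then $f\in T_d(n)$ if and only if $\la_1\leq d$ for all $\la\in\spec(f)$.
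\end{lemma}
\begin{proof}
The automorphism $\sigma\mapsto\sgn(\sigma)\sigma$ of $KS_n$ carries $B_\la$ onto $B_{\la'}$. Since $\sgn\cdot f=(-1)^{n-1}f$, the set $\spec(f)$ is closed under transposition.
\end{proof}

\subsection{Spin representations}\label{subsec:spin}
Let $\Cl_n$ be the Clifford algebra with generators $c_1,\ldots,c_n$ and relations $c_i^2=1$ and $c_ic_j=-c_jc_i$ for $i\neq j$. Let $\wt S_n$ be the group generated by $-1$ and the elements
$$t_{ij}=\frac{c_i-c_j}{\sqrt2},\qquad i\neq j.$$
The rule $t_{ij}\mapsto(ij)$ defines a surjection $\wt S_n\to S_n$ with kernel $\{\pm1\}$. A representation of $\wt S_n$ is a \emph{spin representation} if $-1$ acts as $-\mathrm{Id}$. The algebra $\Cl_n$, with left multiplication, is such a representation. It is orthogonal with respect to the monomial basis, and is therefore self dual.

We will use three classical results.
\begin{enumerate}
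\item[(S1)] The irreducible spin representations of $\wt S_n$ fall into classes $\Qq_\mu$, indexed by the strict partitions $\mu$ of $n$. Each class is an orbit under tensoring with the sign character. The constituents of $\Cl_n$ are the members of $\Qq_{(n)}$. The squares of the dimensions of the members of $\Qq_\mu$ add up to $2^{n-\ell(\mu)}g_\mu^2$, where
$$g_\mu=\frac{n!}{\prod_i\mu_i!}\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}$$
is the number of standard shifted tableaux of shape $\mu$.
\item[(S2)] Let $m\leq n$. The restriction to $\wt S_m$ of a member of $\Qq_\mu$ has a constituent in $\Qq_\nu$ if and only if $\nu_i\leq\mu_i$ for all $i$.
\item[(S3)] If $d\geq2$, $n=N_d$ and $M\in\Qq_{\delta_d}$, then $\Cl_n\ot M$ is a direct sum of copies of $\Sp_{\delta_d}$.
\end{enumerate}
For (S1) and the branching rule (S2) see \cite{Schur} and \cite{HH}. Statement (S3) follows from Theorem 9.3 of \cite{Stembridge} and the identity $P_{\delta_d}=s_{\delta_d}$ for Schur $P$-functions (see Section III.8 of \cite{Macdonald}). It will be needed only in Section \ref{sec:relations}. Some of these sources work with the other double cover of $S_n$. Passing to it multiplies the action of the odd elements by $\sqrt{-1}$, which affects none of the three statements.

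We write $M_\mu$ for the direct sum of the members of $\Qq_\mu$, and $\M_\mu$ for the space of its matrix coefficients. Thus
\begin{equation}\label{eq:dim}
\dim\M_\mu=2^{\,n-\ell(\mu)}g_\mu^2 .
\end{equation}
The direct sum of the spaces $\M_\mu$ is the space $\mathcal H$ of all functions $h$ on $\wt S_n$ with $h(-x)=-h(x)$. The product of two elements of $\mathcal H$ is a function on $S_n$.

\section{A proof of Theorem \ref{thm:spin}}\label{sec:proof}
\subsection{A function which detects the $n$-cycles}
\begin{definition}\label{def:theta}
For $x\in\wt S_n$ we define $\theta(x)$ to be $2^{(n-1)/2}$ times the coefficient of the monomial $c_1c_2\cdots c_{n-1}$ in $x\in\Cl_n$.
\end{definition}
The function $\theta$ is a matrix coefficient of the representation $\Cl_n$.

\begin{lemma}\label{lem:theta}
If $x$ lies over an $n$-cycle then $\theta(x)=\pm1$. Otherwise $\theta(x)=0$.
\end{lemma}
\begin{proof}
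A permutation with $k$ cycles is a product of $n-k$ transpositions. Its lifts are therefore linear combinations of monomials of degree at most $n-k$. This gives $\theta(x)=0$ when $k\geq2$.

If $x$ lies over $(i_1\,i_2\,\cdots\,i_n)$ then $x=\pm t_{i_1i_2}t_{i_2i_3}\cdots t_{i_{n-1}i_n}$. Its component of degree $n-1$ is the exterior product of these $n-1$ vectors. Up to sign, $\theta(x)$ is thus the determinant of the vectors $c_{i_s}-c_{i_{s+1}}$ after the last coordinate is deleted. These vectors form a basis of the lattice $\{a\in\mathbb Z^n\mid\sum a_i=0\}$. Deleting the last coordinate maps this lattice isomorphically onto $\mathbb Z^{n-1}$, so the determinant is $\pm1$.
\end{proof}

\subsection{The condition on the first row}
\begin{proposition}\label{prop:row}
We have $\theta\cdot\M_\mu\subseteq T_d(n)$ if and only if $\mu_1\leq d$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:theta} every function in $\theta\cdot\M_\mu$ vanishes outside the $n$-cycles. If $n\leq d$ then both conditions hold, so we assume that $n>d$. The algebra $\Cl_n$ is a free left module over $\Cl_{d+1}$. By (S1), all of its constituents as a representation of $\wt S_{d+1}$ belong to $\Qq_{(d+1)}$.

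Assume that $\mu_1\leq d$. For $h\in\M_\mu$, the function $\theta h$ is a matrix coefficient of $V=\Cl_n\ot M_\mu$, which is a representation of $S_n$. By (S2) the restriction of $M_\mu$ to $\wt S_{d+1}$ has no constituent in $\Qq_{(d+1)}$. Since $\Cl_n$ is self dual,
$$V^{S_{d+1}}\cong\Hom_{\wt S_{d+1}}(\Cl_n,M_\mu)=0 .$$
A Specht module $\Sp_\la$ has a non-zero $S_{d+1}$-invariant vector exactly when $\la_1>d$. Every $\la\in\spec(\theta h)$ therefore satisfies $\la_1\leq d$, and Lemma \ref{lem:twist} gives $\theta h\in T_d(n)$.

Assume now that $\mu_1>d$. Fix $x\in\wt S_n$ over an $n$-cycle $\sigma$. The function $y\mapsto\theta(yx)$ on $\wt S_{d+1}$ is a matrix coefficient of $\Cl_n$, so it belongs to $\M_{(d+1)}$. The representation $M_\mu$ is stable under tensoring with the sign. By (S2), its restriction to $\wt S_{d+1}$ thus contains every member of $\Qq_{(d+1)}$. Since $\M_\mu$ is stable under right translations, there is $h\in\M_\mu$ with $h(yx)=\theta(yx)$ for all $y\in\wt S_{d+1}$. Then
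$$\sum_{\pi\in S_{d+1}}(\theta h)(\pi\sigma)=\frac12\sum_{y\in\wt S_{d+1}}\theta(yx)^2>0 .$$
The element $\sum_{\pi\in S_{d+1}}\pi\sigma$ lies in $\bigoplus_{\la_1>d}B_\la$. By Lemma \ref{lem:twist} we get $\theta h\notin T_d(n)$.
\end{proof}

\subsection{The dimension of the image}
Multiplication by $\theta$ discards the values of a function outside the $n$-cycles. We show that this reduces the dimension by a factor of at most $n$.

\begin{proposition}\label{prop:rank}
If $\M\subseteq\mathcal H$ is a subspace which is stable under left translations, then $\dim(\theta\cdot\M)\geq\frac1n\dim\M$.
\end{proposition}
\begin{proof}
Choose a lift $\wt\sigma$ of each $\sigma\in S_n$. Let $\epsilon_\sigma\in\mathcal H$ be the function which equals $\pm1$ at $\pm\wt\sigma$ and vanishes elsewhere. Give $\mathcal H$ the Hermitian product in which the $\epsilon_\sigma$ are orthonormal. The left translations are unitary, and they permute this basis transitively up to signs. The orthogonal projection $Q$ onto $\M$ commutes with them. All the diagonal entries of $Q$ are therefore equal to $\dim\M/n!$.

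Let $P$ be the orthogonal projection onto the span of the $\epsilon_\sigma$ for which $\sigma$ is an $n$-cycle. By Lemma \ref{lem:theta} we have $\dim(\theta\cdot\M)=\dim P\M$. The operator $PQP$ has its image in $P\M$ and its eigenvalues in $[0,1]$. It follows that
$$\dim P\M\geq\mathrm{rank}(PQP)\geq\Tr(PQP)=(n-1)!\cdot\frac{\dim\M}{n!}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
The first statement is Proposition \ref{prop:row}. For the second, apply Proposition \ref{prop:rank} to $\M=\bigoplus_{\mu_1\leq d}\M_\mu$ and use Equation \eqref{eq:dim}.
\end{proof}

\begin{remark}
The double cover is what makes the construction reach $N_d$. Without it one would multiply the matrix coefficients of $\Sp_\la$ by $\theta^2$, the indicator function of the $n$-cycles. This function is a combination of all the hook characters. The argument above then requires that $\la$ contain no hook of size $d+1$. This forces $n\leq (d+1)^2/4$, which is about half of $N_d$.
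\end{remark}

\section{The number of generators}\label{sec:count}
We begin with the staircases.
\begin{lemma}\label{lem:staircase}
Let $m\geq1$ and $N=N_m$. Then
$$\dim\M_{\delta_m}=\Big(\frac{e^2}{16}\Big)^{N}N!\,\exp\big(O(m\log (m+1))\big).$$
\end{lemma}
\begin{proof}
In the formula for $g_{\delta_m}$, the part $i$ together with the smaller parts contributes
$$\frac1{i!}\prod_{j<i}\frac{i-j}{i+j}=\frac{(i-1)!}{(2i-1)!}.$$
So $g_{\delta_m}=N!/G$, where $G=\prod_{i=1}^m(2i-1)!/(i-1)!$. Stirling's formula gives
$$\log\frac{(2i-1)!}{(i-1)!}=i\log i+(2\log2-1)i+O(\log(i+1)).$$
We sum over $i$ and use $\log m=\frac12\log(2N)+O(1/m)$. The result is
$$2\log G=N\log N+(5\log2-3)N+O(m\log(m+1)).$$
By Equation \eqref{eq:dim} we have $\dim\M_{\delta_m}/N!=2^{N-m}N!/G^2$. The logarithm of this quantity is $(2-4\log2)N+O(m\log(m+1))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
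Let $2\leq n\leq N_d$. Write $n=N_m+k$ with $0\leq k\leq m$, so that $m\leq\sqrt{2n}$. Let $\mu$ be the strict partition obtained from $\delta_m$ by adding one to each of the first $k$ parts. If $k=0$ then $\mu_1=m\leq d$. If $k>0$ then $m<d$ and $\mu_1=m+1\leq d$.

Every standard shifted tableau of shape $\delta_m$ extends to one of shape $\mu$. Hence $g_\mu\geq g_{\delta_m}$, and so $\dim\M_\mu\geq\dim\M_{\delta_m}$. We also have $N_m!\geq n!/n^m$ and $e^2/16<1$. Inequality \eqref{eq:count} now follows from Theorem \ref{thm:spin} and Lemma \ref{lem:staircase}. Since $e^2/16>0.46$, this gives the lower bound in part (2).

For the remaining statements, let $L_n$ be the length of the longest decreasing subsequence of a uniformly random permutation in $S_n$. By the Robinson-Schensted correspondence, the ideal \eqref{eq:ideal} has dimension $n!\,\mathrm{Prob}(L_n>d)$. The space $T_d(n)$ is the intersection of the annihilator of this ideal with a space of dimension $(n-1)!$. Therefore
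\begin{equation}\label{eq:easy}
(n-1)!\,\big(1-n\,\mathrm{Prob}(L_n>d)\big)\leq\gamma_d(n)\leq\min\big\{(n-1)!,\ n!\,\mathrm{Prob}(L_n\leq d)\big\}.
\end{equation}
We use the large deviation estimates for $L_n$ (see \cite{DZ} and \cite{Seppalainen}). For fixed $s>2$ there is $a>0$ such that $\mathrm{Prob}(L_n>s\sqrt n)\leq e^{-a\sqrt n}$ for all large $n$. For fixed $s<2$ there is $a>0$ such that $\mathrm{Prob}(L_n\leq s\sqrt n)\leq e^{-an}$ for all large $n$. In our situation $d/\sqrt n\to\alpha^{-1/2}$. Substituting the first estimate into \eqref{eq:easy} gives part (1), and substituting the second gives the upper bound in part (2).
\end{proof}

\section{The relations and a proof of Theorem \ref{thm:relations}}\label{sec:relations}
Throughout this section $d\geq2$. We will detect relations by evaluating them on the product of two tangent vectors, taken with respect to the multiplication dual to Meir's coproduct $\Delta$. In the multilinear part this product is extension by zero from a Young subgroup.

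Let $n=a+b$ with $a,b\geq1$. An element $F\in T_d(a)\ot T_d(b)$ is a function on $S_a\times S_b$. We write $\widehat F$ for its extension by zero to $S_n$. It vanishes on every permutation except those with exactly two cycles, whose supports are $A=\{1,\ldots,a\}$ and $B=\{a+1,\ldots,n\}$.

\begin{lemma}\label{lem:cocycle}
The function $\widehat F$ annihilates $\m I_d\cap KS_n$.
\end{lemma}
\begin{proof}
This space is spanned by the products $u\tau$, where $D$ is a proper non-empty subset of $\{1,\ldots,n\}$, $u\in I_d\cap KS_D$, and $\tau$ is a permutation of the complement of $D$. Every permutation which appears in $u\tau$ preserves $D$. So $\widehat F(u\tau)=0$ unless $D=A$ or $D=B$. In these two cases the value is zero because $T_d(a)$ and $T_d(b)$ annihilate $I_d$.
\end{proof}

By Lemma \ref{lem:presentation}, $\widehat F$ thus defines a linear functional on the space of multilinear minimal relations of degree $n$. The next lemma shows when this functional is non-zero.

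\begin{lemma}\label{lem:obstruction}
Assume that $\spec(\widehat F)$ contains a partition $\Lambda$ with more than $d$ rows and more than $d$ columns. Then $\widehat F$ does not annihilate $I_d\cap\m^2$.
\end{lemma}
\begin{proof}
Choose $u=\sum u_\sigma\sigma\in B_\Lambda$ with $\widehat F(u)\neq0$. The element $\overline u=\sum\sgn(\sigma)u_\sigma\sigma$ lies in $B_{\Lambda'}$. By Equation \eqref{eq:ideal}, both $u$ and $\overline u$ belong to $I_d$. The element
$$u^+=\tfrac12\big(u+(-1)^n\overline u\big)\in I_d$$
is the part of $u$ supported on the permutations with an even number of cycles. It therefore lies in $\m^2$. Since $\widehat F$ is supported on permutations with two cycles, $\widehat F(u^+)=\widehat F(u)\neq0$.
\end{proof}

\begin{proposition}\label{prop:relations}
Let $\la\vdash a$ have exactly $d$ rows and exactly $d$ columns. Let $E\subseteq T_d(a)$ be a space of matrix coefficients of $\Sp_\la$. Then for every $b\geq2$
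$$\rho_d(a+b)\geq\dim E\cdot\gamma_d(b).$$
\end{proposition}
\begin{proof}
It is enough to check the assumption of Lemma \ref{lem:obstruction} for every non-zero $F\in E\ot T_d(b)$. The element $x=\sum F(\sigma)\sigma$ of $K[S_a\times S_b]$ is non-zero and lies in $B_\la\ot KS_b$. So it acts non-trivially on $\Sp_\la\boxtimes\Sp_\nu$ for some $\nu\vdash b$. By Frobenius reciprocity, $x$ acts non-trivially on every constituent $\Sp_\Lambda$ of
$$W=\Ind_{S_a\times S_b}^{S_{a+b}}(\Sp_\la\boxtimes\Sp_\nu).$$
All these $\Lambda$ therefore belong to $\spec(\widehat F)$.

Let $\la^+$ be obtained from $\la$ by adding the boxes $(1,d+1)$ and $(d+1,1)$. These two boxes form both a horizontal strip and a vertical strip. By Pieri's rule, $\Sp_{\la^+}$ appears in $\Ind_{S_a\times S_2}^{S_{a+2}}(\Sp_\la\boxtimes\chi)$ for each of the two characters $\chi$ of $S_2$. By Mackey's formula, the restriction of $W$ to $S_{a+2}$ contains $\Ind_{S_a\times S_2}^{S_{a+2}}(\Sp_\la\boxtimes\Sp_\nu|_{S_2})$, and hence contains $\Sp_{\la^+}$. By the branching rule, $W$ has a constituent $\Sp_\Lambda$ with $\Lambda\supseteq\la^+$. This $\Lambda$ has more than $d$ rows and more than $d$ columns.
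\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
Write $N=N_d$. We apply Proposition \ref{prop:relations} to two spaces $E$.

The first is $E=\theta\cdot\M_{\delta_d}\subseteq T_d(N)$. By (S3) it consists of matrix coefficients of $\Sp_{\delta_d}$. By Proposition \ref{prop:rank} and Lemma \ref{lem:staircase} its dimension is at least $(e^2/16)^NN!\,d^{-O(d)}$. Taking $b=\beta(d)$ gives $\rho_d(N+\beta(d))>0$. So if there are no minimal relations of degree above $2N=d(d+1)$, then $\beta(d)\leq N$, which is Kuzmin's conjecture.

Now let $N+2\leq n\leq2N$, and take $b=n-N$. Then $2\leq b\leq N\leq d^2$, and Inequality \eqref{eq:count} gives
$$\rho_d(n)\geq\Big(\frac{e^2}{16}\Big)^nN!\,b!\;d^{-O(d)}\geq\Big(\frac{e^2}{32}\Big)^nn!\;d^{-O(d)}.$$

For the second space, let $\la=(d,1^{d-1})\vdash 2d-1$. This partition is self conjugate and has a single diagonal hook. By a theorem of Frobenius (Theorem 2.5.13 in \cite{JK}), $\Sp_\la$ splits into two irreducible representations of the alternating group, and their characters differ exactly on the $(2d-1)$-cycles. Let $\Gamma$ be the operator which is $1$ on one summand and $-1$ on the other. The odd permutations exchange the summands. So $\sigma\mapsto\Tr(\Gamma\sigma)$ is a non-zero matrix coefficient of $\Sp_\la$ which vanishes outside the $(2d-1)$-cycles. It spans a line $E\subseteq T_d(2d-1)$.

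Let $2d+1\leq n\leq N+1$, and take $b=n-2d+1$. Again $2\leq b\leq N$. Since $b!\geq n!/n^{2d}$ and $n\leq d^3$, we get
$$\rho_d(n)\geq\gamma_d(b)\geq\Big(\frac{e^2}{16}\Big)^nn!\;d^{-O(d)}.$$
The two cases cover all $n$ with $2d+1\leq n\leq d(d+1)$.
\end{proof}

\section{Case study: small dimensions}\label{sec:case}
For $d=2$ and $n=3$, the class $\Qq_{(2,1)}$ consists of two one-dimensional representations. Each of them takes the same value on $t_{12}t_{23}$ and on $t_{23}t_{12}$, while $\theta$ takes opposite values on these two elements. So $\theta\cdot\M_{(2,1)}$ is spanned by the function which is $1$ on one $3$-cycle and $-1$ on the other. It detects the familiar generator $\Tr(x_1[x_2,x_3])$.

The next values of the bound of Theorem \ref{thm:spin} in Kuzmin's degree are the following:
$$\begin{array}{c|c|c|c}
d & N_d & g_{\delta_d} & \text{lower bound for }\gamma_d(N_d)\\ \hline
3 & 6 & 2 & 6\\
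4 & 10 & 12 & 922\\
5 & 15 & 286 & 5\,583\,941\\
6 & 21 & 33\,592 & 1.7\cdot10^{12}
\end{array}$$
For $d=3$ the generators of degree $6$ found in \cite{AP} have types $(3,3)$ and $(3,1,1,1)$, so the true value is $5+10=15$.

Theorem \ref{thm:relations} gives relations in degrees $5$ and $6$ for $d=2$. These are exactly the degrees which occur (see \cite{Drensky2}). For $d=3$ it gives all the degrees from $7$ to $12$. Benanti and Drensky \cite{BD} showed that $7$ is the least degree of a relation when $r\geq3$, and the relations which Hoge \cite{Hoge} found for $r=3$ have degrees from $7$ to $12$. Both ends of our range thus agree with these computations. This suggests the following:

\begin{question}
Is it true that $T_d(N_d)=\theta\cdot\M_{\delta_d}$ for every $d$? Is it true that $\rho_d(n)=0$ whenever $n\leq 2d$ or $n>d(d+1)$?
\end{question}

By Theorem \ref{thm:relations}, the vanishing of $\rho_d(n)$ for $n>d(d+1)$ would prove Kuzmin's conjecture.

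\end{document}
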